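\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\pt}{[\mathrm{pt}]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}

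\title{The irreducible components of Brill-Noether loci on $\PP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B^k(\vv)\subseteq M(\vv)$ be the Brill-Noether locus of sheaves on $\PP^2$ with at least $k$ sections. For every Chern character $\vv$ of positive rank, we classify the subvarieties of $M(\vv)$ that occur as irreducible components of these loci. They are the closures of the Hilbert function strata whose resolutions satisfy two explicit systems of inequalities, one in degrees at most $2$ and one in degrees at least $1$. We also determine which components are generically reduced, and show that nonreduced ones occur. There is no restriction on the rank, the slope, the discriminant, or the number of sections.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M(\vv)$ be the moduli space of semistable sheaves on $\PP^2=\PP^2_\CC$ with Chern character $\vv$, and let $B^k(\vv)$ be the closure of the locus of stable sheaves $E$ with $h^0(E)\ge k$. Each component of this determinantal locus has codimension at most $k(k-\chi(\vv))$ when $k\geq\chi(\vv)$. In this paper we find all the subvarieties of $M(\vv)$ that are components of some $B^k(\vv)$.

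On a general curve, the Brill-Noether loci of line bundles are reduced of the expected dimension, and irreducible when that dimension is positive. On $\PP^2$, G\"ottsche and Hirschowitz \cite{GH} computed the cohomology of a general stable bundle, but the jumping loci behave very differently. Gould, Liu and Lee \cite{GLL} proved that they are irreducible when $c_1=1$. They also found components of different dimensions in $B^r(\vv)$, where $r$ is the rank, for nonintegral slopes $\mu>1/2$ and $\Delta\gg0$. Coskun, Huizenga and Raha \cite{CHR} gave an upper bound for $h^0$ and described the loci for which $k$ is within $\lfloor\mu\rfloor+1$ of it. Wang \cite{Wang} doubled this range for $\chi\ll0$ and suitable ranks and slopes, finding up to three components. In rank one, Coppo \cite{Coppo} classified the components of the locus $h^1\ge1$. Walter \cite{Walter} reproved her theorem from a classification of the components of the stack of rank two sheaves, which extends work of Str\o mme \cite{Stromme}.

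\subsection{Components of Brill-Noether loci}
A torsion-free sheaf $E$ on $\PP^2$ has a resolution $0\to B\to A\to E\to0$ by direct sums of line bundles. Let $c_t$ be the multiplicity of $\OO(-t)$ in $A$ minus its multiplicity in $B$. We call $c=(c_t)_{t\in\mathbb Z}$ the \emph{type} of $E$. It carries the same information as the Hilbert function
\[h^0(E(t))=h_c(t):=\sum_{s\le t}c_s\binom{t-s+2}{2},\]
and $\ch(E)=\ch(c):=\sum c_t\ch\OO(-t)$. The sheaves of type $c$ form an irreducible stratum $\cS_c$, whose general member is the cokernel of a general matrix. If this member is stable, we write $Z_c\subseteq M(\vv)$ for the closure of the stable locus of $\cS_c$. Every component of a Brill-Noether locus is some $Z_c$, and the problem is to say which types occur.

For any finitely supported integer sequence $c$, let $c_{\le2}$ and $c_{\ge1}$ be its truncations, and put $c^D_t=-c_{-t}$. Let $\uu$ be the character of a slope-semistable sheaf, or of a one-dimensional sheaf (in which case $\mu(\uu)=+\infty$). We write $\gamma(\uu)$ for the type whose Hilbert function is $\max\{0,\chi(\uu(t))\}$ for $t\ge-\mu(\uu)$ and $0$ for $t<-\mu(\uu)$.

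A \emph{chain} is a possibly empty sequence $\Xi=(\uu_1,\dots,\uu_s)$ of characters of slope-semistable sheaves with strictly decreasing slopes. Put $\gamma(\Xi)=\sum\gamma(\uu_j)$. Let $n_j=\Delta(\uu_j)$ if $\uu_j$ has rank one, let $n_j=0$ otherwise, let $n_{s+1}=0$, and set $\widehat\uu_j=\uu_j-n_{j+1}\pt$. The chain is \emph{linked} if $n_j>0$ for some $j\ge2$.

Our conditions use a numerical function $\sigma(\vv,\ww)$, due to Coskun, Huizenga and Kopper \cite{CHK} and recalled in Definition \ref{sigma}. For semistable characters it is $0$ if $\mu(\vv)+\mu(\ww)<0$, and otherwise it is $\max\{0,\chi(\vv\otimes\ww)\}$ outside an explicit region determined by exceptional bundles.

\begin{definition}\label{admissible}
A chain $\Xi$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $\uu_{j-1}$ has rank one whenever $j\ge2$ and $n_j>0$;
\item[(A2)] $\sigma(\uu_i(-3),\widehat\uu_j^\vee)=\chi(\uu_i,\widehat\uu_j)$ for all $i<j$.
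\end{enumerate}
Let $\Xi',\Xi$ be admissible chains, and let $\qq$ be zero or a one-dimensional character. The triple $(\Xi',\qq,\Xi)$ is \emph{admissible} if
\begin{enumerate}
\item[(A3)] $\sigma(\uu'_i,\uu_j)=0$ for all $i,j$;
\item[(A4)] when $\qq\ne0$, we have $\mu(\uu_j)+3\le\chi(\qq)/c_1(\qq)$ for all $j$, and $\chi(\qq)/c_1(\qq)\le-\mu(\uu_i')$ for all $i$.
\end{enumerate}
A type $c$ is \emph{admissible} if
\begin{enumerate}
\item[(T1)] $\sum_{s\le t}c_s\ge1$ whenever $c_t<0$;
\item[(T2)] $c_{\le2}=\gamma(\Phi)$ for an admissible chain $\Phi$;
\item[(T3)] $c_{\ge1}=\gamma(\Xi')^D+\gamma(\qq)+\gamma(\Xi)$ for an admissible triple $(\Xi',\qq,\Xi)$.
\end{enumerate}
\end{definition}

We will see that $\Phi,\Xi',\qq,\Xi$ are determined by $c$. Here is the main result.

\begin{theorem}\label{main}
Let $\vv\in K(\PP^2)$ have positive rank and let $k\ge0$.
\begin{enumerate}
\item (Components) The irreducible components of the stack of torsion-free sheaves with character $\vv$ and $h^0=k$ are the closures of the $\cS_c$ with $c$ admissible, $\ch(c)=\vv$ and $h_c(0)=k$. Those whose general member is stable give exactly the components $Z_c$ of $B^k(\vv)$ that are not contained in $B^{k+1}(\vv)$. See Theorem \ref{components}.
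\item (Dimension) $Z_c$ is unirational of dimension $1-\sum_tc_th_c(t)$. See Lemma \ref{presentations}.
\item (Reducedness) $B^k(\vv)$ is generically reduced along such a component $Z_c$ if and only if none of $\Phi,\Xi',\Xi$ is linked. See Theorem \ref{components}, and Example \ref{nonreduced} for nonreduced components.
\item (Hilbert schemes) If $\vv$ has rank one, $\mu(\vv)\ge0$ and $k\ge\chi(\vv)$, then the components of $B^k(\vv)$ are in bijection with the admissible types $c$ such that $\ch(c)=\vv$ and $h_c(0)=k$. See Corollary \ref{hilbert}.
\end{enumerate}
\end{theorem}

A component of $B^k(\vv)$ whose general member has $k'>k$ sections is also a component of $B^{k'}(\vv)$. Thus a subvariety of $M(\vv)$ is a component of some Brill-Noether locus if and only if it equals $Z_c$ for an admissible $c$. Two questions are not addressed in higher rank. We do not determine for which $k<h_c(0)$ the variety $Z_c$ remains a component of $B^k(\vv)$, and we do not turn the stability of the general member of $\cS_c$ into a numerical condition.

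The proof rests on a decomposition of the normal space to $\cS_c$ in the Brill-Noether locus. One summand governs the part of the resolution in degrees at most $2$, and the other governs the part in degrees at least $1$. Both parts are treated as objects of $D^b(\PP^2)$ with no condition on their sections. We show that $\cS_c$ gives a component exactly when neither part can be deformed to another type, and we classify the two-term complexes with this property. As in \cite{DLP, Walter}, the classification uses Harder-Narasimhan strata. In the linked case there are extra first-order deformations, a phenomenon already present for rank two sheaves in \cite{Stromme, Walter}. We prove that they are all obstructed at second order.

\subsection{Organization of the paper}
Section \ref{prelim} collects facts on strata and deformations. Section \ref{tensor} removes a divisibility hypothesis from the tensor product theorem of \cite{CHK}. Section \ref{opensection} classifies the complexes whose type is constant under deformation. Section \ref{BNsection} proves the main theorem and gives examples.

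\section{Preliminaries}\label{prelim}

Put $p(x)=(x^2+3x+2)/2$, so that
\[\chi(\uu,\vv)=r(\uu)r(\vv)\bigl(p(\mu(\vv)-\mu(\uu))-\Delta(\uu)-\Delta(\vv)\bigr).\]
We write $X^*$ for the dual of a sheaf, $X^\vee$ for the derived dual, and $X^D=X^\vee[1]$. Semistable means Gieseker semistable.

\subsection{Stability \& Harder-Narasimhan strata}
The stack of slope-semistable sheaves of character $\uu$ is smooth and irreducible of dimension $-\chi(\uu,\uu)$ \cite{HL}. The same holds for semistable one-dimensional sheaves, and the general one is a line bundle on a smooth curve \cite{LP}. A \emph{general sheaf of character} $\uu$ is a general member of the relevant stack. General sheaves are chosen independently, so their singular points are distinct. A general semistable sheaf of rank at least two is either a slope-stable bundle or a sum of copies of an exceptional bundle \cite{DLP}.

Let $X$ be a sheaf with no zero-dimensional subsheaf. Take the Harder-Narasimhan filtration of its torsion, followed by the slope Harder-Narasimhan filtration of its torsion-free quotient. We write $X_j$ for the steps, $U_j=X_j/X_{j-1}$ for the factors, and $\uu_j=\ch U_j$. We call $(\uu_j)$ the chain of $X$, even when some terms have rank zero. Since $\Ext^2(U_j,U_i)=0$ for $i\le j$, the sheaves with a given chain form a smooth irreducible stratum of dimension
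\begin{equation}\label{dimHN}
-\chi(X,X)+\sum_{i<j}\chi(\uu_i,\uu_j).
\end{equation}
Its tangent vectors are the classes in $\Ext^1(X,X)$ that preserve the filtration. The chain is \emph{open} if its stratum contains a nonempty open subset of the stack of all coherent sheaves.

\begin{lemma}\label{constituents}
If a general slope-semistable sheaf $U$ is not semistable, then it is an extension $0\to E^a\to U\to U_0\to0$. Here $E$ is exceptional, and $U_0$ is general semistable of the same slope with $\Delta(U_0)=1-\Delta(E)$. The extension splits unless $E=\OO(d)$ and $U_0=I_x(d)$, and $U$ is always locally free.
\end{lemma}

\begin{proof}
Formula (\ref{dimHN}) also holds for the Gieseker filtration of $U$. Its terms $\chi(\uu_i,\uu_j)$ are nonpositive with sum zero, so $\Delta(\uu_i)+\Delta(\uu_j)=1$ for all $i<j$. Hence there are two factors, and the first has $\Delta<1/2$. If $U_0$ has rank at least two, then $\Hom(U_0,E)$, $\Ext^2(U_0,E)$ and $\chi(U_0,E)$ vanish, so the extension splits. Otherwise $U$ is a general extension of $I_x(d)$ by $\OO(d)^a$, which is locally free.
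\end{proof}

We call $\ch E^a$ and $\ch U_0$ the \emph{constituents} of $\ch U$. A semistable character is its own constituent. By \cite{GH} and the lemma, a general sheaf of character $\uu$ has type $\gamma(\uu)$.

\begin{lemma}\label{cubic}
Let $V,W$ be general slope-semistable sheaves with $\mu(V)+\mu(W)>-3$. If $H^1(V\otimes W)=0$, then $H^1(V\otimes W(3))=0$.
\end{lemma}

\begin{proof}
Let $D$ be a general cubic. For a stable bundle $U$, the map $H^1(\mathcal{E}nd_0U)\to H^1(\mathcal{E}nd_0U|_D)$ is onto, so $U|_D$ is semistable for general $U$. Therefore $V\otimes W(3)|_D$ is semistable of positive degree and has no $H^1$.
\end{proof}

We use two facts about regularity. A torsion-free sheaf with $\mu_{\min}\ge0$ and $H^1=0$ is $1$-regular. The tensor product of an $a$-regular and a $b$-regular sheaf is $(a+b)$-regular, provided that at each point one of them is locally free \cite[\S1.8]{Laz}.

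\subsection{Filtered deformations}

\begin{lemma}\label{filtered}
Let $X\in D^b(\PP^2)$ have a filtration with factors $Y_1,\dots,Y_n$, where $Y_1$ is the subobject.
\begin{enumerate}
\item If $\Ext^2(Y_j,Y_i)=0$ for $i<j$, then any deformations of the $Y_i$ over a local base are the factors of a deformation of $X$.
\item Suppose that $X$ is a sheaf, that $\Ext^{\le0}(Y_i,Y_j)=0$ for $i<j$, and that $\Ext^{\ge3}(Y_j,Y_i)=0$ for $i\le j$. Then the stack of sheaves has dimension at least $-\chi(X,X)+\sum_{i<j}\chi(Y_i,Y_j)$ at $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the extension classes lift by base change. For (2), represent $X$ by a filtered complex of vector bundles, and let $L$ be the Dolbeault algebra of its filtration-preserving endomorphisms. The hypotheses say that $L$ has cohomology only in degrees $0,1,2$, that $H^0(L)=\Hom(X,X)$, and that $H^1(L)\subseteq\Ext^1(X,X)$. So the hull of the filtered deformations embeds in the hull of $X$. It has dimension at least $h^1(L)-h^2(L)=\hom(X,X)-\chi(L)$, and $\chi(L)=\chi(X,X)-\sum_{i<j}\chi(Y_i,Y_j)$.
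\end{proof}

By (1), consecutive terms of an open chain form an open chain. Merging consecutive factors and comparing (2) with (\ref{dimHN}), we find that an open chain satisfies
\begin{equation}\label{interval}
\sum_{a\le i<j\le b}\chi(\uu_i,\uu_j)\ge0\qquad\text{for all }a<b.
\end{equation}

Set $R=\CC[\tau]/(\tau^3)$. Suppose that a smooth irreducible stratum is not dense in a component of the ambient space. Then the ambient tangent cone at a point of the stratum has larger dimension than the stratum. So there is a deformation over $R$ whose first-order class is not tangent to the stratum. The first-order class $\eta\in\Ext^1(X,X)$ of any deformation over $R$ satisfies $\eta^2=0$.

\subsection{Presentations \& types}
A \emph{presentation} is an object $C\simeq[B\to A]$ of $D^b(\PP^2)$, where $B$ and $A$ are sums of line bundles in degrees $-1$ and $0$. The map need not be injective. Its type $c$ is defined as before and satisfies $h_c(t)=h^0(C(t))-h^{-1}(C(t))$. The dual $C^D$ has type $c^D$. Let $S$ be the homogeneous coordinate ring, and put
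\[\Gamma(C)=H^0_*(C),\qquad N(C)=\Hom_S(\Gamma(C),H^1_*(C))_0.\]
The module $\Gamma(C)$ is the cokernel of $H^0_*(B)\to H^0_*(A)$. A class $\eta\in\Ext^1(C,C)$ induces an element $\varphi_\eta\in N(C)$.

Every complex of Tor-amplitude $[-1,0]$ is a presentation: if $A\to C$ generates $\Gamma(C)$, its fiber is a bundle with $H^1_*=0$, which splits by Horrocks' theorem. In particular small deformations of presentations are presentations. The next lemma is standard for ideal sheaves \cite{Gotzmann}.

\begin{lemma}\label{presentations}
Let $C=[B\to A]$ have type $c$.
\begin{enumerate}
\item A deformation of $C$ over a local ring comes from deforming the matrix if and only if all elements of $\Gamma(C)$ lift. Over a domain, this holds if and only if the generic fiber has type $c$.
\item The map $\Ext^1(C,C)\to N(C)$ is onto, and its kernel consists of the first-order deformations of the matrix.
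\item If $C$ is a sheaf, then $\cS_c$ is smooth, irreducible and unirational. As a stack it has dimension $-\sum c_th_c(t)$.
\item The general presentation of type $c$ is a torsion-free sheaf if and only if \textup{(T1)} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Sections lift along a deformation of the matrix. Conversely, if they lift then so does $A\to C$, and the fiber is a deformation of the rigid bundle $B$. Let $K^\bullet$ be the minimal free complex computing the cohomology of the family twisted by $t$. Sections of degree $t$ lift exactly when $K^0\to K^1$ is zero, and $h^0-h^{-1}$ drops at the generic point by the rank of this map.

(2) An element of $N(C)$ gives a map $A\to C[1]$ that vanishes on $B$, so it extends to $C$. The kernel is described by (1).

(3) By (1), an open subset of $\Hom(B,A)$ is a smooth chart for $\cS_c$. Common summands of $A$ and $B$ cancel for a general matrix, so all these charts have the same general member. The dimension is $\hom(B,C)-\hom(A,C)$.

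(4) Assume $A,B$ have no common summand, with degrees $a_1\le a_2\le\cdots$ and $b_1\le b_2\le\cdots$. Then (T1) says $b_i>a_{i+1}$ for all $i$. If this holds, a bidiagonal matrix of powers of two variables drops rank at only one point. If it fails for $i$, the first $i$ columns involve at most $i$ rows, so the matrix drops rank along a curve.
\end{proof}

We call a type $c$ \emph{open} if all small deformations of a general presentation of type $c$ have type $c$. By part (1), such deformations are then general presentations as well.

\section{General tensor products}\label{tensor}

\begin{definition}\label{sigma}
Let $\vv,\ww$ be semistable characters, where $\ww$ has positive rank and $\vv$ may be one-dimensional. Suppose $r(\vv)>0$ and $\Delta(\vv)>1/2$. Let $E_+$ be the exceptional bundle of least slope such that $\chi(\vv\otimes E)>0$ for all exceptional $E$ of larger slope. Put $m=\chi(\vv\otimes E_+)$ and $\bk=\vv-m\ch E_+^*$. The pair $(\vv,\ww)$ is \emph{special} if
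\[m>0,\quad r(\bk)>0,\quad \mu(\ww)\ge\mu(E_+),\quad\chi(\ww\otimes E_+^*)>0,\quad\chi(\bk\otimes\ww)<0.\]
No other pair is special. Set
\[\sigma(\vv,\ww)=\begin{cases}0&\text{if }\mu(\vv)+\mu(\ww)<0,\\ m\,\chi(\ww\otimes E_+^*)&\text{if the pair is special},\\ \max\{0,\chi(\vv\otimes\ww)\}&\text{otherwise.}\end{cases}\]
For slope-semistable characters, define $\sigma$ by summing over pairs of constituents.
\end{definition}

The special pairs form the region shaded in \cite[Figure 1]{CHK}.

\begin{theorem}[{\cite[Theorems 1.2, 1.6, 1.10, 1.11]{CHK}}]\label{CHK}
Let $\vv,\ww$ be semistable as above and let $n$ be sufficiently divisible. If $V$ and $W$ are general of characters $\vv$ and $n\ww$, then $h^0(V\otimes W)=n\sigma(\vv,\ww)$.
\end{theorem}

The function $\sigma$ is homogeneous in each variable, and $\sigma(\vv,\ww)\ge\chi(\vv\otimes\ww)$ when $\mu(\vv)+\mu(\ww)>-3$. Semicontinuity applied to $W^{\oplus n}$ gives $h^0(V\otimes W)\ge\sigma(\ch V,\ch W)$ for every semistable sheaf $V$ and semistable bundle $W$. It follows that $\sigma$ is symmetric in positive rank. In particular a pair is not special if either member has rank one or is a multiple of an exceptional character.

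We need Theorem \ref{CHK} with $n=1$.

\begin{lemma}\label{slack}
Let $\vv,\ww$ be semistable with $\mu(\vv)+\mu(\ww)\ge0$. If $\sigma(\vv,\ww)>0$ or $\chi(\vv\otimes\ww)\ge0$, then $\sigma(\vv(t),\ww)=\chi(\vv(t)\otimes\ww)$ for all $t\ge2$.
\end{lemma}

\begin{proof}
Pass to multiples, so that general $V,W$ have $h^0(V\otimes W)=\sigma(\vv,\ww)$. It suffices to show that $V\otimes W$ is $3$-regular. If the pair is not special, then $H^1(V\otimes W)=0$, so it is $1$-regular. If it is special, put $a=\lceil\mu(E_+)\rceil$ and $b=\lceil-\mu(E_+)\rceil$. Both $V\otimes E_+$ and $W\otimes E_+^*$ have nonnegative slope and positive Euler characteristic. By Riemann-Roch so do $V(a)$ and $W(b)$, which are therefore $1$-regular by \cite{GH}. Finally $a+b\le1$.
\end{proof}

\begin{lemma}\label{split}
Let $(\uu_j)$ be an open chain of characters of positive rank, and let $m\geq 2$ be sufficiently divisible. The general sheaf with chain $(m\uu_j)$ is a direct sum of semistable bundles, whose characters are $m$ times the constituents of the $\uu_j$.
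\end{lemma}

\begin{proof}
Let $\ba,\bb$ be constituents of $\uu_i,\uu_j$ with $i<j$, and put $g=\mu(\uu_i)-\mu(\uu_j)$. By Lemma \ref{constituents}, we need only show that $H^1(V\otimes W^*)=0$ for general $V,W$ of characters $m\ba,m\bb$.

If $g<3$, every pair of constituents contributes nonpositively to (\ref{interval}) for the interval $[i,j]$. So $\chi(\ba,\bb)=0$ and $H^1(V\otimes W^*(-3))=0$. Now apply Lemma \ref{cubic}.

Suppose $g\ge3$. The function $f(x)=\max\{1,p(-x)\}$ is convex and nondecreasing for $x\ge0$. By (\ref{interval}), two consecutive terms with slope difference $x$ have discriminants summing to at most $p(-x)$. Also $\Delta(\ba)\le\max\{1,\Delta(\uu_i)\}$, and likewise for $\bb$. Using the pairs $(i,i+1)$ and $(j-1,j)$, which may coincide, we get
\[\Delta(\ba)+\Delta(\bb)\le1+f(g)=1+p(g-3)\le p(g-2).\]
Thus $\chi(\ba(-2)\otimes\bb^\vee)\ge0$, and Lemma \ref{slack} and Theorem \ref{CHK} give the vanishing.
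\end{proof}

The following dimension count is in the spirit of Schofield's computation of generic homomorphisms between quiver representations \cite{Schofield}.

\begin{proposition}\label{saturation}
General semistable sheaves $V,W$ as in Definition \ref{sigma} satisfy $h^0(V\otimes W)=\sigma(\vv,\ww)$.
\end{proposition}

\begin{proof}
If neither sheaf is a bundle, then $V\otimes W$ is a twisted ideal of general points or a general line bundle on a curve, and the claim is clear. So assume $W$ is a bundle. We first prove that
\begin{equation}\label{key}
h^0(V\otimes W)-h^1(V\otimes W(3))\le\sigma(\vv,\ww)\qquad\text{if }\mu(\vv)+\mu(\ww)>-3.
\end{equation}
This is clear if $H^1(V\otimes W)=0$. Otherwise, let $V,W$ vary and consider the nonsplit extensions
\[0\to W^*\to X\to V(3)\to0.\]
They form a stack of dimension $-\chi(\vv,\vv)-\chi(\ww,\ww)+h^1(V\otimes W)$. Each $X$ is torsion-free. Indeed, if $V$ is one-dimensional, torsion in $X$ would split the sequence over a subsheaf of finite colength in $V(3)$, and hence over $V(3)$.

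The tangent space to the Quot scheme shows that the map to the stack of sheaves has fibers of dimension at most $h^0(V\otimes W(3))$. So the sheaves $X$ lie in a component of dimension at least
\[-\chi(X,X)+h^0(V\otimes W)-h^1(V\otimes W(3)).\]
Let $X'$ be general in this component. Its chain $(\uu_j)$ is open. By (\ref{dimHN}), inequality (\ref{key}) follows from
\begin{equation}\label{two}
\sum_{i<j}\chi(\uu_i,\uu_j)\le\sum_j\sigma(\vv,\uu_j^\vee)\le\sigma(\vv,\ww).
\end{equation}

Fix $j$. Theorem \ref{CHK} gives a slope-semistable bundle $U$ of some character $m\uu_j$ with $\hom(U,V)=m\sigma(\vv,\uu_j^\vee)$. We have $\Ext^2(U,X'_{j-1}(-3))=0$. We also have $\Hom(U,W^*(-3))=0$, because $\mu(U)\ge\mu_{\min}(X)\ge\mu(W^*)$. By semicontinuity,
\[m\sum_{i<j}\chi(\uu_i,\uu_j)=\chi(U,X'_{j-1}(-3))\le\hom(U,X'(-3))\le\hom(U,X(-3))\le\hom(U,V).\]
Summing over $j$ gives the first inequality in (\ref{two}).

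For the second, suppose $r(\vv)>0$. Choose a semistable bundle $V'$ of some character $n\vv$ with $h^0(V'\otimes W)=n\sigma(\vv,\ww)$. Since $X'^{\oplus m}$ is a specialization of the direct sum in Lemma \ref{split}, and $\Hom(V(3),V')=0$, we have
\[n\sum_j\sigma(\vv,\uu_j^\vee)\le\hom(X',V')\le\hom(X,V')\le\hom(W^*,V')=n\sigma(\vv,\ww).\]
If $\vv$ is one-dimensional of degree $d$, the middle term of (\ref{two}) equals $r(Q)\chi(\vv)-dc_1(Q)$ for some quotient $Q=X'/X'_i$. By specialization, $X$ has a quotient with the character of $Q$. Hence $r(Q)\le r(W)$ and $c_1(Q)\ge r(Q)\mu(W^*)$, and the inequality follows again. This proves (\ref{key}).

Put $\delta(t)=h^0(V\otimes W(t))-\sigma(\vv(t),\ww)\ge0$, and let $t_0$ be the least $t$ with $\sigma(\vv(t),\ww)>0$. For $t\ge t_0-1$, Lemma \ref{slack} gives $\delta(t+3)=h^1(V\otimes W(t+3))$, so (\ref{key}) reads $\delta(t)\le\delta(t+3)$. By Serre vanishing, $\delta(t)=0$ for all $t\ge t_0-1$. In particular $V\otimes W(t_0-1)$ has no sections, so $\delta(t)=0$ for smaller $t$ too.
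\end{proof}

\begin{corollary}\label{vanishing}
Let $V,W$ be general slope-semistable sheaves of characters $\vv,\ww$. In \textup{(1)}, $V$ may also be one-dimensional.
\begin{enumerate}
\item $H^0(V\otimes W)=0$ if and only if $\sigma(\vv,\ww)=0$.
\item If $\mu(\vv)+\mu(\ww)>-3$, then $H^1(V\otimes W)=0$ if and only if $\sigma(\vv,\ww)=\chi(\vv\otimes\ww)$.
\item If $\mu(\vv)+\mu(\ww)>-3$, and either $H^0(V\otimes W)\ne0$ or $\chi(V\otimes W)\ge0$, then $H^1(V\otimes W(3))=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
In Lemma \ref{constituents}, each of $E$ and $U_0$ embeds in $U$. Each also receives a map from $U$ whose cokernel has finite length and whose kernel is slope-semistable of the same slope. So the vanishings in (1) and (2) hold if and only if they hold for all pairs of constituents, and Proposition \ref{saturation} applies.

In (3), if $H^0(V\otimes W)=0$ use Lemma \ref{cubic}. Otherwise $\sigma(\ba,\bb)>0$ for some constituents $\ba,\bb$. If this pair is not special, then $\chi(\ba\otimes\bb)>0$. Changing the pair raises the sum of the discriminants by at most $2$, and $p(x+1)-p(x)\ge2$ for $x\ge0$. So every pair has positive Euler characteristic after one twist, and Lemma \ref{slack} applies. If $(\ba,\bb)$ is special, Lemma \ref{slack} applies to it, and every other pair is nonspecial with a smaller sum of discriminants.
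\end{proof}

\section{Open chains \& open types}\label{opensection}

\subsection{Admissible chains}
Let $X$ be a general torsion-free sheaf with chain $\Xi$. If $\uu_j$ has rank one, write $U_j=I_{Z_j}(d_j)$, where $Z_j$ consists of $n_j$ general points. Otherwise put $Z_j=\emptyset$. For $j\ge2$ with $Z_j\neq\emptyset$, compose the extension class of $X_j$ with $\OO_{Z_j}[-1]\to U_j$ to get
\[e=(e_x)\in\Ext^2(\OO_{Z_j},X_{j-1})\cong\bigoplus_{x\in Z_j}X_{j-1}|_x.\]
Since $H^2(X_{j-1}(-d_j))=0$, the vectors $e_x$ are general. In particular they are nonzero in $U_{j-1}|_x$. Hence every $X_k/X_{j-1}$ is locally free away from $Z_j$. If (A1) holds, the bundle $(X/X_{j-1})^*$ has a filtration with factors
\[N_k=U_k^*\otimes I_{Z_{k+1}},\qquad k\ge j,\]
and $W_k=N_k\otimes I_{Z_k}$ is a general sheaf of character $\widehat\uu_k^\vee$.

Call a pair $i<k$ \emph{good} if $H^1(U_i\otimes W_k(-3))=0$. By Corollary \ref{vanishing}, this is condition (A2) for that pair. We record three properties of a good pair.
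\begin{enumerate}
\item[(G1)] The vanishing persists when any of the ideals $I_{Z_i},I_{Z_k},I_{Z_{k+1}}$ are omitted.
\item[(G2)] These vanishings persist after twisting by $3$, by Lemma \ref{cubic}.
\item[(G3)] If one of $Z_i,Z_k,Z_{k+1}$ is nonempty, then the sheaves in (G1) are $1$-regular. Indeed, $\chi(\uu_i,\widehat\uu_k)\ge0$ gives $p(\mu(\uu_k)-\mu(\uu_i))\ge1$, so $\mu(\uu_i)-\mu(\uu_k)\ge3$.
\end{enumerate}

\begin{lemma}\label{structure}
Let $\Xi$ be admissible and $j\ge2$. If $Z_j=\emptyset$, then $X_j\cong X_{j-1}\oplus U_j$. If $Z_j\ne\emptyset$, then $U_j$ embeds in $U_{j-1}$. The sheaf $X$ has type $\gamma(\Xi)$.
\end{lemma}

\begin{proof}
The first claim is (G2). For the second, $Z_j$ imposes independent conditions on the sections of $U_{j-1}(-d_j-3)$, so there is a nonzero section. In this case $U_j(t)$ has sections only for $t\ge-d_j$, and then $H^1(X_{j-1}(t))=0$ by (G3). So $h^0(X(t))=\sum h^0(U_j(t))$ for all $t$.
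\end{proof}

\begin{proposition}\label{necessary}
An open chain of characters of positive rank is admissible.
\end{proposition}

\begin{proof}
\emph{Step 1: condition} (A1). Let $j\ge2$ and $Z_j\ne\emptyset$. Refine the filtration of $X$ by the triangle $\OO_{Z_j}[-1]\to U_j\to\OO(d_j)$, and merge $\OO_{Z_j}[-1]$ with $U_{j-1}$. The later factors are locally free at $Z_j$, so the new filtration and its coarsenings satisfy the hypotheses of Lemma \ref{filtered}(2). The sum of Euler characteristics has increased by $n_j(r(\uu_{j-1})-1)$. Comparing with (\ref{dimHN}) gives $r(\uu_{j-1})=1$.

\emph{Step 2: the pair $(i,k)$ is good if $k=i+1$.} Move $Z_{k+1}$ into the $k$th factor as in Step 1, and refine $U_i$ by its constituents. Neither operation changes the sum. Merging the last constituent $\ba$ of $\uu_i$ with the next factor gives $\chi(\ba,\widehat\uu_k)\ge0$. The same follows for the other constituent, if there is one, since it has smaller discriminant.

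If $W_k$ is not locally free, it has rank one. Then no pair of constituents is special, and $(i,k)$ is good. Otherwise $W_k=U_k^*$ and $U_k$ is a bundle. Corollary \ref{vanishing}(3) gives $X_k/X_{i-1}=U_i\oplus U_k$. A nonzero class in $\Ext^1(U_i,U_k)$ would deform this sum to a nonsplit extension of $U_i$ by $U_k$. Such an extension has no slope-semistable subsheaf of character $\uu_i$, contradicting openness. So $H^1(U_i\otimes U_k^*(-3))=\Ext^1(U_i,U_k)^*=0$.

\emph{Step 3: all pairs are good.} Otherwise choose a bad pair $(i,k)$ with $i$ maximal, and then with $k$ minimal. By Step 2, $k\ge i+2$.

Suppose $Z_m\ne\emptyset$ for some $i<m\le k$, and put $l=\min\{m,k-1\}$. Then $\uu_l$ has rank one, and (G3) applies to both $(i,l)$ and $(l,k)$. So $U_i(-d_l-3)$ and $W_k(d_l-3)$ are $1$-regular. Their product $U_i\otimes W_k(-6)$ is $2$-regular, and $(i,k)$ is good, a contradiction.

Thus $U_{i+1},\dots,U_k$ are bundles. Put $k'=k+1$ if $Z_{k+1}\ne\emptyset$, and $k'=k$ otherwise. The dual of the bundle $X_{k'}/X_{k-1}$ has the factor $W_k$ and, if $k'>k$, the factor $U_{k+1}^*$. By (G2), for $i\le m<l<k$ we have
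\[\Ext^1(U_l,U_m)=\Ext^1(X_{k'}/X_{k-1},U_l)=0.\]
Therefore $X_{k'}/X_{i-1}\cong X'\oplus U_{i+1}\oplus\dots\oplus U_{k-1}$, where $X'$ has chain $(\uu_i,\uu_k,\dots,\uu_{k'})$. Deformations of $X'$ lift to $X$, so this chain is open. Step 2 now shows that $(i,k)$ is good, a contradiction.
\end{proof}

\subsection{Second-order obstructions}
In this subsection $\Xi$ is admissible, and $\eta\in\Ext^1(X,X)$ is a class that does not preserve the filtration.

\begin{lemma}\label{linear}
There is an index $j\ge2$ with $Z=Z_j\ne\emptyset$ and the following property. If $P=X_{j-1}$, then the image of $\eta$ in $\Ext^1(P,X/P)$ is a composition
\[P\xrightarrow{\ a\ }\OO_Z\to U_j[1]\to(X/P)[1],\]
where $a_x(e_x)\ne0$ for some $x\in Z$.
\end{lemma}

\begin{proof}
Extend the steps of the filtration to the first-order deformation, starting from the top. There is a $j$ for which $X_j$ extends, but the induced class $\epsilon\in\Ext^1(P,U_j)$ is nonzero. By (G1) and Serre duality, $\Ext^1(P,U_j^{**})=0$. So $Z\ne\emptyset$, and $\epsilon$ is induced by a nonzero map $a\colon P\to\OO_Z$.

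Since $\epsilon$ lifts to $\Ext^1(P,X_j)$, we have $ea=0$ in $\Ext^2(P,P)$. By Serre duality,
\[\sum_{x\in Z}a_x(\psi(e_x))=0\qquad\text{for all }\psi\colon P\to P(-3).\]
Take $\psi$ to be the map $P\to U_{j-1}\subseteq\OO(d_{j-1})$ followed by a section of $X_{j-2}(-d_{j-1}-3)$. The pairs $(i,j-1)$ are good, so this section can take arbitrary values on $Z$. Hence every $a_x$ vanishes on $X_{j-2}|_x$. By (A1), this subspace and $e_x$ span $P|_x$. So $a_x(e_x)\ne0$ whenever $a_x\ne0$.
\end{proof}

We state the obstruction for an object $Y$ receiving a map from $X$, as this is needed in Section \ref{BNsection}. We write $Y/P$ for the cone of $P\to Y$.

\begin{lemma}\label{quadratic}
Let $P,Z$ be as in Lemma \ref{linear}. Let $X\to Y\to Y''$ be an exact triangle with $\Ext^1(Y'',P\otimes I_Z(-3))=0$. If $\xi\in\Ext^1(Y,Y)$ has the same image as $\eta$ in $\Ext^1(P,Y/P)$, then $\xi^2\ne0$. In particular $\eta^2\ne0$.
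\end{lemma}

\begin{proof}
Let $Q$ be the cone of $\OO_Z[-1]\to U_j\to Y/P$. It is an extension of $Y''$ by the bundle $(X/P)^{**}$. We claim that
\begin{equation}\label{lift}
\Ext^1(Q,P\otimes I_Z(-3))=0.
\end{equation}
It suffices to show that $H^1(P\otimes I_Z\otimes N_k(-3))=0$ for $k\ge j$. For $k=j$ this is the goodness of the pairs $(i,j)$. For $k>j$, both $P\otimes I_Z(-d_j-3)$ and $N_k(d_j-3)$ are $1$-regular by (G3), and the vanishing follows.

Now $Y$ has a filtration with factors $P$, $\OO_Z[-1]$, $Q$. The connecting classes are $e\in\Ext^2(\OO_Z,P)$ and a map $\lambda\colon Q\to\OO_Z$. Represent $Y$ by a filtered complex of bundles, and represent $\xi$ by a Dolbeault cocycle, written as a $3\times3$ matrix in a smooth splitting. By the hypothesis on $\xi$, we can subtract a coboundary so that the entry from $P$ to $Q$ is zero and the entry from $P$ to $\OO_Z[-1]$ represents $a$. The entry from $\OO_Z[-1]$ to $Q$ is then a cocycle, with class $b\in\Ext^2(\OO_Z,Q)$. The middle diagonal entry of the cocycle equation gives
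\[\lambda b=\pm ae\quad\text{in }\Ext^2(\OO_Z,\OO_Z).\]
The image of $\xi^2$ in $\Ext^2(P,Q)$ is $ba$.

Choose $x$ with $a_x(e_x)\ne0$, trivialize $\OO(-3)$ on $Z$, and let $\lambda_x$ be the component of $\lambda$ at $x$. By (\ref{lift}) there is a map $\psi\colon Q\to P(-3)$ with $a\psi=\lambda_x$. Up to sign, the Serre pairing of $\psi$ with $ba$ is the trace of $a\psi b=\lambda_xb$, which is $\pm a_x(e_x)$. So $ba\ne0$.
\end{proof}

\subsection{Classification of open types}

\begin{theorem}\label{opentypes}
A type $c$ is open if and only if $c=\gamma(\Xi')^D+\gamma(\qq)+\gamma(\Xi)$ for an admissible triple. In that case the general presentation $C$ of type $c$ has the following properties.
\begin{enumerate}
\item $C\cong G'^D\oplus T\oplus G$, where $G',G$ are general with chains $\Xi',\Xi$ and $T$ is general of character $\qq$. In particular $c$ determines the triple.
\item If $\eta\in\Ext^1(C,C)$ and $\eta^2=0$, then $\varphi_\eta=0$.
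\item $N(C)=0$ if and only if neither $\Xi'$ nor $\Xi$ is linked.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose the triple is admissible, and define $C$ by (1). It has type $c$ by Lemma \ref{structure}. By Lemma \ref{quadratic}, every class of square zero on $G$ or $G'$ preserves the filtration. Hence $\Xi$ and $\Xi'$ are open. The groups
\begin{gather*}
\Ext^1(G'^D,G)=H^0(G'\otimes G),\qquad\Ext^1(G'^D,T)=H^0(G'\otimes T),\\
\Ext^1(T,G)=H^0(T^D\otimes G)
\end{gather*}
vanish by (A3), (A4) and Corollary \ref{vanishing}, since $\chi(T^D)=3c_1(\qq)-\chi(\qq)$. The three $\Ext^1$ groups in the opposite directions are dual to the same $H^0$ groups twisted by $-3$, so they vanish too. Every deformation of $C$ is therefore a sum of deformations of the three summands. Thus $c$ is open and (1) holds.

A class $\eta$ is block diagonal. If $\eta^2=0$, each block is tangent to a Harder-Narasimhan stratum. These strata are smooth, and the type is constant on them near our general point. So $\varphi_\eta=0$ by Lemma \ref{presentations}, which proves (2). If neither chain is linked, Lemma \ref{linear} gives the same conclusion for every $\eta$, so $N(C)=0$.

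Suppose instead that $Z_j\ne\emptyset$ for some $j\ge2$ in $\Xi$. The case of $\Xi'$ is dual. The group $\Ext^1(U_{j-1},U_j)$ contains $\Hom(U_{j-1},\OO_{Z_j})\ne0$. Its classes lift to first-order deformations of $G_j/G_{j-2}$ and then of $G$, because $\Ext^2(U_l,U_i)=0$ for $i\le l$. So some class on $G$ does not preserve the filtration. Near $G$, the strata of constant chain and of constant type are smooth with the same support, so they have the same tangent space. Hence $N(C)\ne0$, which proves (3).

Conversely, let $c$ be open and let $C$ be general. Let $G$ be the torsion-free quotient of $\cH^0(C)$, and let $C'$ be the fiber of $C\to G$. Then $C'$ is a presentation whose $\cH^0$ is torsion, so $C'^D$ is a sheaf with no zero-dimensional subsheaf. Write $T^D$ for its torsion and $G'$ for its torsion-free quotient. Thus $C$ has a canonical filtration with factors $G'^D,T,G$. The chains of $G',T,G$ are unchanged by small deformations of $C$.

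Serre duality gives $\Ext^2(G,T)=\Ext^2(G,G'^D)=\Ext^2(T,G'^D)=0$. By Lemma \ref{filtered}(1), all deformations of $G'$, $T$, $G$ and of the sheaf $C/G'^D$ lift to $C$. So these four sheaves have open chains, and we may take $G',T,G$ to be general. The chains $\Xi',\Xi$ of $G',G$ are admissible by Proposition \ref{necessary}. Two one-dimensional characters have negative Euler pairing, so (\ref{interval}) shows that $T$ is zero or semistable. Put $\qq=\ch T$. If $\qq\ne0$, then (\ref{interval}) also gives $\chi(\qq,\uu_1)\ge0$. This is the first half of (A4), and the second half is the same statement for $C^D$. Condition (A3) then holds because the sums of slopes are negative.

It remains to prove (A3) when $T=0$. Suppose it fails, and choose $(i,j)$ minimal in the product order such that there is a nonzero $s\in H^0(U_i'\otimes U_j)$. By minimality and Lemma \ref{structure}, $G_j=G_{j-1}\oplus U_j$ and $G_i'=G'_{i-1}\oplus U'_i$. Consider the subquotient of $C$ with factors $(G'_i)^D$ and $G_j$. Its extension class lies in $H^0(G'_i\otimes G_j(-3))^*$, which equals $H^0(U_i'\otimes U_j(-3))^*$ by minimality. So this subquotient has a direct summand $Y$ that is an extension of $U_j$ by $(U_i')^D$.

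If $H^0(U_i'\otimes U_j(-3))=0$, then $Y$ is split, and it deforms to the cone of $s\colon(U_i')^\vee\to U_j$. Otherwise $H^1(U_i'\otimes U_j)=0$ by Corollary \ref{vanishing}(3). Then all four $\Ext^2$ groups between the two factors vanish. So $Y$ is unobstructed, and $s\in\Ext^1((U_i')^D,U_j)$ lifts to $\Ext^1(Y,Y)$. In both cases $Y$ has a deformation along which the rank of $\cH^0$ drops. By Lemma \ref{filtered}(1) so does $C$, a contradiction.
\end{proof}

\section{Components \& reducedness of Brill-Noether loci}\label{BNsection}

Let $\cB$ be the stack of torsion-free sheaves of character $\vv$ with $h^0=k$, with its determinantal structure. A deformation of $E\in\cB$ lies in $\cB$ exactly when all sections of $E$ lift. Thus the tangent space to $\cB$ consists of the $\zeta\in\Ext^1(E,E)$ such that $\varphi_\zeta$ vanishes in degree $0$.

Let $E=[B\to A]$ be general of a type $c$ satisfying (T1), with $\ch(c)=\vv$ and $h_c(0)=k$. The summands $\OO(-s)$ with $s\le t$ form a subcomplex $E_{\le t}$, with quotient $E_{\ge t+1}$. Put
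\[F=E_{\le2},\qquad C=E_{\ge1}.\]
These are general presentations of types $c_{\le2}$ and $c_{\ge1}$. By (T1), $F$ is a torsion-free sheaf.

\begin{lemma}\label{normal}
The normal space to $\cS_c$ in $\cB$ at $E$ is $N(F)\oplus N(C)$.
\end{lemma}

\begin{proof}
By Lemma \ref{presentations}, the normal space consists of the $\varphi\in N(E)$ that vanish in degree $0$. Such a map is a sum $\varphi_-+\varphi_+$ of $S$-linear maps supported in negative and in positive degrees.

We have $H^1_*(E)\subseteq H^2_*(B)$, and every nonzero submodule of $H^2_*(\OO(-s))$ contains its part of degree $s-3$. So $H^1_*(F)=H^1_*(E)\cap H^2_*(B_{\le2})$ is the largest submodule of $H^1_*(E)$ supported in negative degrees. Since $\Gamma(F)$ and $\Gamma(E)$ agree in degrees at most $2$, the maps $\varphi_-$ form $N(F)$.

The module $\Gamma(C)$ is the quotient of $\Gamma(E)$ by the submodule generated in degrees at most $0$, and $H^1(C(t))=H^1(E(t))$ for $t\ge-2$. So the maps $\varphi_+$ form $N(C)$.
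\end{proof}

\begin{theorem}\label{components}
The stratum $\cS_c$ is dense in an irreducible component of $\cB$ if and only if $c$ is admissible. In that case $\cB$ is generically reduced along $\cS_c$ if and only if none of $\Phi,\Xi',\Xi$ is linked.
\end{theorem}

\begin{proof}
Since $F$ is a torsion-free sheaf, Theorem \ref{opentypes} says that $c$ is admissible if and only if $c_{\le2}$ and $c_{\ge1}$ are open. The second assertion follows from the first, Lemma \ref{normal} and Theorem \ref{opentypes}(3).

\emph{Necessity.} Suppose $F$ deforms to a sheaf $F'$ of another type. The twists $F(t)$ with $t\ge0$ have no higher cohomology. So the Hilbert function changes only in negative degrees, and $\Ext^2(E_{\ge3},F)=0$. By Lemma \ref{filtered}(1), $E$ deforms to an extension $E'$ of $E_{\ge3}$ by $F'$. We have $h^0(E'(t))=h^0(F'(t))$ for $t\le2$. So $E'$ lies in $\cB$ but not in $\cS_c$.

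Suppose $C$ deforms to a presentation $C'$ of another type $c'$. By semicontinuity $H^{\le0}(C'(t))=0$ for $t\le0$, so the Hilbert function changes only in positive degrees. Since $\Ext^2(C,E_{\le0})=0$, the sheaf $E$ deforms to an extension $E'$ of $C'$ by $E_{\le0}$. For $t\ge0$ we have $h^0(E'(t))=h^0(E_{\le0}(t))+h_{c'}(t)$. Again $E'$ lies in $\cB$ but not in $\cS_c$. In either case $\cS_c$ is not dense in a component.

\emph{Sufficiency.} Let $c$ be admissible, and let $\cE$ be a deformation of $E$ in $\cB$ over $R=\CC[\tau]/(\tau^3)$. Let $(\varphi_-,\varphi_+)$ be the normal component of its first-order class. We must show that it is zero.

\emph{Step 1: $\varphi_-=0$.} The family $\cE$ need not induce a deformation of $F$, so we replace $F$ by a larger object that does deform. Let $K^\bullet$ be the minimal free complex computing the cohomology of $\cE$. Since $K^0\to K^1$ is zero, $K^{\ge1}$ is a direct summand. By Serre duality, the projection onto it gives a map
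\[\cE\to K^{\ge1}\otimes\OO(-3)[2].\]
Its fiber is a deformation over $R$ of an object $Y$. The first-order class $\xi\in\Ext^1(Y,Y)$ satisfies $\xi^2=0$. By construction:
\begin{itemize}
\item the only cohomology of $Y$ is $H^0(Y)=H^0(E)$;
\item $Y(t)$ and $E(t)$ have the same cohomology for $t=1,2$;
\item $H^1(Y(t))\to H^1(E(t))$ is injective for $t<0$.
\end{itemize}

Since $F$ has no higher cohomology, $F\to E$ lifts to $Y$. Let $Y''$ be the cone of $F\to Y$. Then $Y''$ has no cohomology, and $Y''(1)$ and $Y''(2)$ have cohomology only in positive degrees. Using the exceptional collection $\OO(-2),\OO(-1),\OO$, we find that
\begin{equation}\label{shape}
Y''\text{ is an iterated extension of objects }\OO(-1)[-i-1]\text{ and }\OO(-2)[-i],\ i\ge0.
\end{equation}

Suppose $\varphi_-\ne0$, and choose $\eta\in\Ext^1(F,F)$ with $\varphi_\eta=\varphi_-$. Then $\eta$ does not preserve the Harder-Narasimhan filtration of $F$. Apply Lemma \ref{linear} to $X=F$ to obtain $j$, $P$ and $Z$. By (G3), both $P$ and $P\otimes I_Z$ are $(-d_j-2)$-regular.

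We claim that $d_j\ge0$. By regularity, $H^1(F_j(-d_j-1))$ surjects onto $H^1(I_Z(-1))\ne0$. It also injects into $H^1(F(-d_j-1))$, because $h^0$ is additive on the filtration by Lemma \ref{structure}. Since $H^1(F(t))=0$ for $t\ge0$, the claim follows. Together with (\ref{shape}), it gives $\Ext^1(Y'',P\otimes I_Z(-3))=0$.

Next we compare $\xi$ and $\eta$. By regularity, the minimal presentation $[B_P\to A_P]$ of $P$ involves only $\OO(-t)$ with $t<-d_j\le0$. For such $t$, we have $H^0((F/P)(t))=0$ by slopes and $H^0(Y''(t))=0$ by (\ref{shape}). So $\Hom(B_P,Y/P)=0$, and $\Ext^1(P,Y/P)$ injects into $\Ext^1(A_P,Y/P)$. For $s\in H^0(P(t))$ with $t<0$, the classes $\xi s$ and $\eta s$ in $H^1(Y(t))$ both map to $\varphi_-(s)\in H^1(E(t))$, so they are equal. Hence $\xi$ and $\eta$ have the same image in $\Ext^1(P,Y/P)$. Lemma \ref{quadratic} now gives $\xi^2\ne0$, a contradiction.

\emph{Step 2: $\varphi_+=0$.} By Step 1, all sections of $E(t)$ with $t\le0$ lift modulo $\tau^2$. The obstructions to lifting them to $\cE$ are maps $H^0(E(t))\to H^1(E(t))$. These are compatible with multiplication and vanish for $t=0$, so they extend by zero to an element of $N(E)$. Lift this element to $\Ext^1(E,E)$, and subtract $\tau^2$ times the lift from $\cE$. The first-order class is unchanged, and now all sections of degree at most $0$ lift.

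The generators and relations of degree at most $0$ therefore lift, so $E_{\le0}\to E$ extends to a map of deformations over $R$. Its cone is a deformation of $C$ over $R$. The first-order class $\eta$ of this deformation satisfies $\eta^2=0$ and $\varphi_\eta=\varphi_+$. By Theorem \ref{opentypes}(2), $\varphi_+=0$.
\end{proof}

The stack $\cB$ is a locally finite union of the irreducible strata $\cS_c$, and stability is an open condition. The stack of stable sheaves is a $\mathbb G_m$-gerbe over the stable locus of $M(\vv)$. So parts (1)--(3) of Theorem \ref{main} follow from Theorem \ref{components} and Lemma \ref{presentations}.

\begin{corollary}\label{hilbert}
Let $\vv$ have rank one and $\mu(\vv)\ge0$, and let $k\ge\max\{0,\chi(\vv)\}$. The irreducible components of $B^k(\vv)$ are exactly the $Z_c$ with $c$ admissible, $\ch(c)=\vv$ and $h_c(0)=k$.
\end{corollary}

\begin{proof}
Torsion-free sheaves of rank one are stable, so it suffices to show that the general member $I_Z(d)$ of a component has $h^0=k$. The scheme $Z$ is reduced. To see this, replace the powers in the proof of Lemma \ref{presentations}(4) by products of general linear forms. Now move the points of $Z$ to general position one at a time. Each step lowers $h^0$ by at most one, and the final value is $\max\{0,\chi(\vv)\}$. So $I_Z(d)$ is a limit of sheaves with $h^0=k$.
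\end{proof}

\begin{example}
Let $\vv=(\ch_0,\ch_1,\ch_2)=(3,2,-n)$. The last example of \cite{GLL} shows that $B^3(\vv)$ is reducible for $n\gg0$ by comparing two families of stable extensions,
\[0\to\OO^3\to E\to T\to0\qquad\text{and}\qquad0\to T_{\PP^2}(-1)\to E\to I_Z(1)\to0.\]
Here $T$ is a line bundle on a conic and $Z$ has length $n$. For the second family, $c_{\ge1}=\gamma(\OO(1))^D+\gamma(I_Z(1))$, and (A3) says that $\chi(I_Z(2))\le0$, or $n\ge6$. For $n\ge6$ the other conditions hold for both families, so both are components. Their dimensions are $3n+5$, which is the expected one, and $4n-1$. For $n=4,5$ the second family has less than the expected dimension, so it is not a component.
\end{example}

\begin{example}\label{nonreduced}
The chain $\Phi=(\OO(3),I_x)$ is admissible and linked. Adding one relation of degree $3$ gives the type with $c_{-3}=1$, $c_1=2$ and $c_2=c_3=-1$. It is admissible, because $c_{\ge1}=\gamma(\qq)$ with $c_1(\qq)=3$ and $\chi(\qq)=-1$. Its general member is $I_Z(6)$, where $Z$ consists of $19$ points on a cubic. So these schemes form a generically nonreduced component of $B^{10}$ in $\PP^{2[19]}$, although it has the expected dimension $28$. The extra tangent vector can be seen directly. Here $h^1(I_Z(6))=1$, and the square of the cubic is singular along $Z$, so one of the ten linear conditions on the tangent space is trivial.

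For rank two, take $c=\gamma(\OO(4))+\gamma(I_x(1))+\gamma(\qq)$, where $\qq$ has degree $d\ge4$ and $\chi(\qq)\le-2d$. Then $c_{\le2}$ comes from an admissible linked chain, and $c_{\ge1}=\gamma(\OO(1))^D+\gamma(\qq)$ satisfies (A4). The partial sums in (T1) are at least $2$, so the general member $E$ is locally free. It is slope-stable, since $\mu(E)>4$ and $H^0(E(-5))=0$. Therefore $B^{17}(\vv)$ has a generically nonreduced component for every rank two character $\vv$ with $c_1(\vv)\ge9$ and $\chi(\vv)\le27-2c_1(\vv)$.
\end{example}

\begin{thebibliography}{CHK21}

\bibitem[Cop91]{Coppo} M.-A. Coppo, \emph{Familles maximales de syst\`emes de points surabondants dans le plan projectif}, Math. Ann. \textbf{291} (1991).

\bibitem[CHK21]{CHK} I. Coskun, J. Huizenga and J. Kopper, \emph{The cohomology of general tensor products of vector bundles on $\PP^2$}, Selecta Math. \textbf{27} (2021). Numbering follows arXiv:2008.10695.

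\bibitem[CHR24]{CHR} I. Coskun, J. Huizenga and N. Raha, \emph{Brill-Noether theory on the projective plane for bundles with many sections}, arXiv:2409.18008.

\bibitem[DLP85]{DLP} J.-M. Dr\'ezet and J. Le Potier, \emph{Fibr\'es stables et fibr\'es exceptionnels sur $\PP_2$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{18} (1985).

\bibitem[GH98]{GH} L. G\"ottsche and A. Hirschowitz, \emph{Weak Brill-Noether for vector bundles on the projective plane}, in Algebraic Geometry (Catania, 1993/Barcelona, 1994), Dekker, 1998.

\bibitem[Got88]{Gotzmann} G. Gotzmann, \emph{A stratification of the Hilbert scheme of points in the projective plane}, Math. Z. \textbf{199} (1988).

\bibitem[GLL22]{GLL} B. Gould, Y. Liu and W. Lee, \emph{Higher rank Brill-Noether theory on $\PP^2$}, arXiv:2201.02906.

\bibitem[HL93]{HL} A. Hirschowitz and Y. Laszlo, \emph{Fibr\'es g\'en\'eriques sur le plan projectif}, Math. Ann. \textbf{297} (1993).

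\bibitem[Laz04]{Laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem[LP93]{LP} J. Le Potier, \emph{Faisceaux semi-stables de dimension 1 sur le plan projectif}, Rev. Roumaine Math. Pures Appl. \textbf{38} (1993).

\bibitem[Sch92]{Schofield} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. \textbf{65} (1992).

\bibitem[Str83]{Stromme} S. A. Str\o mme, \emph{Deforming rank 2 vector bundles on $\PP^2$}, Math. Ann. \textbf{263} (1983).

\bibitem[Wal95]{Walter} C. Walter, \emph{Components of the stack of torsion-free sheaves of rank 2 on ruled surfaces}, Math. Ann. \textbf{301} (1995), arXiv:alg-geom/9312011.

\bibitem[Wan26]{Wang} X. Wang, \emph{Reducibility of Brill-Noether loci on $\PP^2$}, arXiv:2612.13950.

\end{thebibliography}

\end{document}
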